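\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vt}{{\vartheta}}

\begin{document}
\title[Degenerate $U$-statistics and self-intersections of geodesics]
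{Strong approximations and laws of iterated logarithm for degenerate $U$-statistics and self-intersections of geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15 Secondary: 60F17, 37A50, 37D40}
\keywords{$U$-statistics, absolute regularity, strong approximations, multiple Wiener--It\^o integrals, geodesic flows, self-intersections.}

\begin{abstract}\noindent
We approximate completely degenerate $U$-statistics
$\sum_{0\le k_1<\dots<k_m<n}h(\xi(k_1),\dots,\xi(k_m))$ of any order $m$ by multiple Wiener--It\^o integrals with an almost sure error $O(n^{m/2-\ve})$. Here $\xi$ is a stationary absolutely regular sequence with a sufficiently fast polynomial mixing rate, and $h$ is a symmetric measurable kernel with uniformly bounded moments of some order $p>2$. Functionals of such sequences are covered too, and no eigenfunction expansion of $h$ is assumed. This gives the functional law of iterated logarithm for these statistics. As an application we obtain a strong approximation for the number $N(T)$ of self-intersections of a typical geodesic of length $T$ on a closed negatively curved surface. On a hyperbolic surface of area $A$ with the first positive Laplace eigenvalue $\lambda_1$, the limit points of $(N(T)-T^2/\pi A)/(T\log\log T)$ almost surely fill the interval $[-2/\pi A,\,4/\pi A\lambda_1]$.
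\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\{\xi(k)\}_{-\infty<k<\infty}$ be a stationary process and let $h$ be a symmetric function of $m$ variables such that
\begin{equation}\label{1.1}
Eh(\xi(0),x_2,\dots,x_m)=0\quad\mbox{for all}\ x_2,\dots,x_m.
\end{equation}
The sums
\[
U_n=\sum_{0\le k_1<\dots<k_m<n}h(\xi(k_1),\dots,\xi(k_m))
\]
are called canonical, or completely degenerate, $U$-statistics. By Hoeffding's decomposition every $U$-statistic is a combination of such sums. For independent observations their almost sure (a.s.) behavior is well understood. Strong approximations for $m=2$ go back to Dehling, Denker and Philipp \cite{DDP} (see \cite{CHL} for a recent version aimed at sequential inference). The law of iterated logarithm and its functional form were obtained in \cite{De1}, \cite{De2} and \cite{AG}, and necessary and sufficient conditions for the bounded law were found in \cite{GKLZ} and \cite{AL}.

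For dependent observations there are many weak limit theorems (see \cite{Le}, \cite{DG} and references there), but much less is known about a.s. results. Kanagawa and Yoshihara \cite{KY} proved a strong invariance principle for $m=2$ when the eigenvalues of the integral operator with the kernel $h$ decay quickly. Dehling and Wendler \cite{DW} pointed out that this condition is difficult to check. Under moment and absolute regularity assumptions alone they obtained, again for $m=2$, the bound $U_n=o(n\log^{3/2}n\log\log n)$, which misses the order known from the independent case by the factor $\log^{3/2}n$. To our knowledge the law of iterated logarithm for general kernels has remained open, even for bounded kernels of two variables and exponentially mixing sequences.

In this paper we settle this problem for all $m$, provided the rate of absolute regularity is a large enough negative power. We show that
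\begin{equation}\label{1.2}
U_n=\sum_{0\le r\le m/2}\frac{n^r}{r!}I_{m-2r}(\Gamma^rh;n)+O(n^{m/2-\ve})\quad\mbox{a.s.},
\end{equation}
where $I_j$ are iterated It\^o integrals with respect to an infinite dimensional Brownian motion and $\Gamma^rh$ are contractions of $h$ which vanish in the independent case. The functional law of iterated logarithm, with an explicit limit set, follows from (\ref{1.2}). We do not try to optimize the mixing rate, and the one we need is faster than in \cite{DW}.

Our main application is geometric. Let $N(T)$ be the number of self-intersections of a geodesic segment of length $T$ with a Liouville distributed initial vector on a closed negatively curved surface of area $A$. Lalley \cite{La1}, \cite{La2} discovered that $N(T)-T^2/\pi A$ is essentially a degenerate $U$-statistic (see \cite{ALSW} for the value of the constant), and he proved that after division by $T$ it converges in distribution. The kernel here is discontinuous and indefinite, and it is explained in \cite{La2} why its eigenfunction expansion cannot be used. We obtain an a.s. approximation of $N(T)$ with an error $O(T^{1-\ve})$. In constant curvature $-1$ we find that for almost every geodesic
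\begin{equation}\label{1.3}
\limsup_{T\to\infty}\frac{N(T)-T^2/\pi A}{T\log\log T}=\frac4{\pi A\lambda_1},\qquad
\liminf_{T\to\infty}\frac{N(T)-T^2/\pi A}{T\log\log T}=-\frac2{\pi A}.
\end{equation}
Thus the largest excess of self-intersections along one typical geodesic determines the spectral gap $\lambda_1$, while the largest deficit depends only on the genus.

The proof treats $U_n$ as the value at $h$ of the $m$-th iterated sum of the point masses at $\xi(k)$. For iterated sums of finite dimensional vectors, i.e. for product kernels, strong approximations were obtained by Friz and Kifer \cite{FK} and by Kifer \cite{Ki}. From \cite{Ki} we take the use of Chen's relation on a coarse partition, together with the form of the drift corrections. In those papers the ordinary sums are coupled with a Brownian motion first. For a merely measurable kernel we have no rate of approximation by product kernels, so we couple instead the whole real sequence $U_{n_1},U_{n_2},\dots$ along a sparse set of times. This is done by combining Lindeberg's method for multilinear forms (cf. \cite{Ro}, \cite{MOO}) with the Kantorovich--Rubinstein duality, and no dimension enters the estimates.

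The paper is organized as follows. Section \ref{sec2} contains the setup and the statements, and Section \ref{sec3} the moment and covariance estimates. In Section \ref{sec4} we reduce $U_n$ to a multilinear form in independent blocks, and in Section \ref{sec5} we construct the coupling. The law of iterated logarithm is derived in Section \ref{sec6}. Section \ref{sec7} deals with self-intersections, and the constants in (\ref{1.3}) are computed in Section \ref{sec8}.

\section{Preliminaries and main results}\label{sec2}
\subsection{Degenerate $U$-statistics}\label{subsec2.1}

Our setup consists of a Polish space $\cX$, the sequence space $\Om=\cX^\bbZ$, the left shift $\theta$ and a $\theta$-invariant probability $P$ on $\Om$. The absolute regularity coefficient $\beta(l)$ is the total variation distance (the supremum over measurable sets) between the joint distribution of $(\om_k)_{k\le0}$ and $(\om_k)_{k\ge l}$ and the product of their distributions. In order to include functionals of the sequence we take $\xi(k)=\theta^k\om$. So a kernel of order $j$ is a measurable function on $\Om^j$, and
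\begin{equation}\label{2.1}
U_n=\sum_{0\le k_1<\dots<k_m<n}h(\theta^{k_1}\om,\dots,\theta^{k_m}\om).
\end{equation}
A kernel is called $l$-{\em local} if it depends only on the coordinates $-l,\dots,l$ of each of its arguments.

As usual for dependent data, moments have to be bounded both for joint distributions and for their decoupled versions. Let $\om^0,\om^1,\dots$ be independent sequences with the distribution $P$. By a {\em site} we mean a pair $z=(k,c)$ of integers with $c\ge0$, and we write $X_z=\theta^k\om^c$. For a kernel $f$ of order $j$ set
\begin{equation}\label{2.2}
[f]_p=\sup\{\|f(X_{z_1},\dots,X_{z_j})\|_p:\ z_1,\dots,z_j\ \mbox{are distinct sites}\}.
\end{equation}
This dominates the norm $\|f\|_p$ of $L^p(P^j)$ and equals it for $j=1$. We call $f$ {\em canonical} if its $P$-integral in any one variable vanishes a.s. whenever the other variables are $X_z$'s at distinct sites. This holds, in particular, under (\ref{1.1}). We assume that $h$ is symmetric and canonical and that for some $p>2$, $a>0$ and some $l$-local kernels $h_l$, $l\ge1$,
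\begin{equation}\label{2.3}
[h]_p<\infty,\qquad\sup_{l\ge1}\,l^a\big(\beta(l)+[h-h_l]_p\big)<\infty.
\end{equation}

Let $\cL$ be the space of bounded local functions on $\Om$ with zero mean, equipped with the nonnegative definite form
\begin{equation}\label{2.4}
(f,g)=\sum_{k\in\bbZ}E(f\cdot g\circ\theta^k).
\end{equation}
Factoring out null vectors and completing, we obtain a separable Hilbert space $\cH$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and the norm in $\cH$ and in its tensor powers. For $2r\le m$ and $\bfk=(k_1,\dots,k_r)\in\bbN^r$, where $\bbN=\{1,2,\dots\}$, define kernels of order $m-2r$ by
\begin{equation}\label{2.5}
h^{[\bfk]}(x)=Eh(\om^1,\theta^{k_1}\om^1,\dots,\om^r,\theta^{k_r}\om^r,x),\qquad
\Gamma^rh=\sum_{\bfk\in\bbN^r}h^{[\bfk]},
\end{equation}
where $x\in\Om^{m-2r}$ and $\Gamma^0h=h$. We will see in Section \ref{subsec3.2} that this series converges and that $\Gamma^rh$ determines a symmetric element of $\cH^{\otimes(m-2r)}$, which we denote by the same symbol.

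Let $(u_i)$ be an orthonormal basis of $\cH$ and let $W=(W^i)$ be independent standard Brownian motions. Put $W_t(f)=\sum_i(f,u_i)W^i(t)$ for $f\in\cH$. For a symmetric $F\in\cH^{\otimes j}$ put
\[
I_j(F;t)=\sum_{i_1,\dots,i_j}(F,u_{i_1}\otimes\dots\otimes u_{i_j})\int_{0<t_1<\dots<t_j<t}dW^{i_1}(t_1)\cdots dW^{i_j}(t_j),
\]
with $I_0(F;t)=F$. This is a continuous martingale in the $j$-th Wiener chaos, and $EI_j(F;t)^2=|F|^2t^j/j!$. The approximating process is
\begin{equation}\label{2.6}
\bbW(t)=\sum_{0\le r\le m/2}\frac{t^r}{r!}I_{m-2r}(\Gamma^rh;t).
\end{equation}

\begin{theorem}\label{thm2.1}
For any $m\ge1$ and $p>2$ there exist $a_0=a_0(m,p)$ and $\ve=\ve(p)>0$ with the following property. If $h$ is a symmetric canonical kernel of order $m$ and (\ref{2.3}) holds with $a\ge a_0$, then $\om$ (with the distribution $P$) and $W$ can be defined on one probability space so that
\begin{equation}\label{2.7}
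U_{[t]}-\bbW(t)=O(t^{m/2-\ve})\quad\mbox{a.s. as}\ t\to\infty.
\end{equation}
\end{theorem}

For ordinary $U$-statistics of the sequence $(\om_k)$ the kernel depends only on zero coordinates and we take $h_l=h$. Then (\ref{2.3}) requires only moments and mixing. It holds, for instance, for every bounded measurable kernel over a stationary geometrically ergodic Markov chain. It holds also for H\"older kernels over a topologically mixing subshift of finite type with a Gibbs measure, where both terms in (\ref{2.3}) decay exponentially (see \cite{Bo2}).

\subsection{Law of iterated logarithm}\label{subsec2.2}

Denote by $\cK$ the set of absolutely continuous paths $\varphi:[0,1]\to\cH$ with $\varphi(0)=0$ and $\int_0^1|\varphi'(t)|^2dt\le1$, and set
\[
\cC(h)=\Big\{t\mapsto\frac1{m!}\big(h,\varphi(t)^{\otimes m}\big):\ \varphi\in\cK\Big\}\subset C[0,1].
\]

\begin{theorem}\label{thm2.2}
Under the conditions of Theorem \ref{thm2.1}, with probability one the sequence of functions $t\mapsto(2n\log\log n)^{-m/2}U_{[nt]}$, $t\in[0,1]$, $n\ge3$, is relatively compact in the supremum norm and its set of limit points is $\cC(h)$. In particular,
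\[
\limsup_{n\to\infty}\frac{U_n}{(2n\log\log n)^{m/2}}=\frac1{m!}\max_{u\in\cH,\,|u|\le1}(h,u^{\otimes m})\quad\mbox{a.s.}
\]
\end{theorem}

For $m=2$ the tensor $h$ is a self-adjoint Hilbert--Schmidt operator on $\cH$. The limit points of $U_n/(n\log\log n)$ then form the smallest closed interval containing $0$ and the eigenvalues of this operator.

\subsection{Self-intersections of geodesics}\label{subsec2.3}

Let $M$ be a closed connected oriented surface with a $C^\infty$ metric of negative curvature and of area $A$. Denote by $g_t$ the geodesic flow on the unit tangent bundle $SM$, by $\mu$ the Liouville probability measure and by $\gamma_v$ the geodesic with the initial vector $v$. Let $N(T)=N_v(T)$ be the number of pairs $0\le s<t\le T$ such that $\gamma_v(s)=\gamma_v(t)$ and the intersection is transversal.

\begin{theorem}\label{thm2.3}
There exist $\ve>0$, $c_M\in\bbR$ and a square summable real sequence $(\alpha_i)_{i\ge1}$ such that a $\mu$-distributed vector $v$ and independent standard Brownian motions $B_i$ can be defined on one probability space with
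\begin{equation}\label{2.8}
N(T)=\frac{T^2}{\pi A}+c_MT+\sum_i\alpha_i\big(B_i(T)^2-T\big)+O(T^{1-\ve})\quad\mbox{a.s.}
\end{equation}
For $\mu$-almost all $v$ the set of limit points of $(N(T)-T^2/\pi A)/(T\log\log T)$ as $T\to\infty$ is the interval $[2\inf_i\alpha_i,\,2\sup_i\alpha_i]$.
\end{theorem}

\begin{theorem}\label{thm2.4}
Let $M$ have the constant curvature $-1$. Then the nonzero coefficients in (\ref{2.8}) are the numbers $2/(\pi A\lambda)$, where $\lambda$ runs over

(i) the positive eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the Laplacian of $M$, with their multiplicities;

(ii) the numbers $-k(k-1)$, $k=2,4,6,\dots$, each taken $(2k-1)A/2\pi$ times.

In particular, the interval in Theorem \ref{thm2.3} is $[-2/\pi A,\,4/\pi A\lambda_1]$, and (\ref{1.3}) holds for $\mu$-almost all $v$.
\end{theorem}

\begin{remark}\label{rem2.5}
The coefficients in Theorem \ref{thm2.4} are not absolutely summable, so this application does need a theorem free of trace class assumptions. We do not compute $c_M$, and in variable curvature we make no claim about the values of the $\alpha_i$.
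\end{remark}

\section{Auxiliary estimates}\label{sec3}

Condition (\ref{2.3}) is preserved when $p$ decreases, so we assume that $2<p\le3$. In Sections \ref{sec3}--\ref{sec5} we use the parameters
\[
q=1+\frac p2,\qquad q_i=q+\frac{(p-q)i}m\quad(0\le i\le m),\qquad\rho=\frac12-\frac1q\le\frac1{10},
\]
the least even integer $d\ge4/\rho$, and
\begin{equation}\label{3.1}
\ve=\frac\rho{4d},\qquad l(n)=\lceil n^{\ve/(m+1)}\rceil,\quad\mbox{so that}\quad l(n)^{m+1}\le Cn^\ve.
\end{equation}
Constants $C$ may depend on $m,p,a$ and on the bounds in (\ref{2.3}). Finitely many times we will require $a$ to be large in terms of $m$ and $p$, usually to make a fixed positive power of $l(n)^{-a}$ smaller than a fixed negative power of $n$. These requirements define $a_0$.

Let $P_i$ denote the $P$-integration in the $i$-th variable. Replacing $z_i$ by a site from an unused copy and applying Jensen's inequality, we get $[P_if]_p\le[f]_p$. Symmetrizing $h_l$ and applying $\prod_i(1-P_i)$ to it, we can and will assume that the $h_l$ are symmetric and canonical.

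We will often use the following decoupling. Take $N$ integer intervals at mutual distances at least $l$. By induction, the joint distribution of the restrictions of $\om$ to them is within $(N-1)\beta(l)$ in total variation from the product of their distributions. Hence these restrictions can be replaced by independent ones, with the same individual distributions, by a change on an event of probability at most $(N-1)\beta(l)$.

\subsection{General estimates}\label{subsec3.1}

The first lemma is standard.

\begin{lemma}\label{lem3.1}
Let $Y_0,Y_1,\dots,Y_N$ be independent and let $u\ge2$. For each $j$-element set $\Lambda\subset\{1,\dots,N\}$ let $Z_\Lambda\in L^u$ be a function of $Y_0$ and $(Y_i)_{i\in\Lambda}$ whose integral in each $Y_i$, $i\in\Lambda$, vanishes. Then
\[
\Big\|\sum_\Lambda Z_\Lambda\Big\|_u\le C_u^j\Big(\sum_\Lambda\|Z_\Lambda\|_u^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
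The case $j=0$ is trivial. For $j\ge1$ the sums $D_i=\sum_{\max\Lambda=i}Z_\Lambda$ are martingale differences, so $\|\sum D_i\|_u^2\le C_u^2\sum\|D_i\|_u^2$ by the Burkholder and Minkowski inequalities. Apply the induction hypothesis to $D_i$, with $(Y_0,Y_i)$ in place of $Y_0$.
\end{proof}

\begin{lemma}\label{lem3.2}
Let $n\ge1$, $l=l(n)$ and $1\le j\le m$. Let $J_1,\dots,J_j\subset[0,n]^2$ be sets of sites and let $D\subset J_1\times\dots\times J_j$ be any set of tuples with distinct entries. If $f$ is a canonical $l$-local kernel of order $j$ and $u<u'$ belong to $\{q_0,\dots,q_m\}$, then
\begin{equation}\label{3.2}
\Big\|\sum_{z\in D}f(X_{z_1},\dots,X_{z_j})\Big\|_u\le Cl^j[f]_{u'}\prod_{i=1}^j|J_i|^{1/2}.
\end{equation}
For $j=m$ we have also
\begin{equation}\label{3.3}
\Big\|\sum_{z\in D}h(X_{z_1},\dots,X_{z_m})\Big\|_q\le Cn^\ve\prod_{i=1}^m|J_i|^{1/2}.
\end{equation}
\end{lemma}
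\begin{proof}
Observe that $|D|\le(n+1)^j\prod_i|J_i|^{1/2}$. Since $(n+1)^m[h-h_l]_p\le C$ for large $a$, the bound (\ref{3.3}) follows from (\ref{3.2}) applied to $h_l$.

To prove (\ref{3.2}), cut $\bbZ$ into consecutive cells of length $3l$ and color them periodically with $j+1$ colors. The time coordinates of any tuple miss some color. Splitting $D$ into $j+1$ parts, we may assume that all tuples miss the same color. After the cells of this color are removed, there remain intervals of length $3lj$ separated by gaps of length $3l$. Call a {\em box} the set of sites $(k,c)$ with $c$ fixed and $k$ in one of these intervals, and attach to it the restriction of $\om^c$ to the $l$-neighborhood of the interval. Our sum is a function of these restrictions.

At most $(n+1)^2$ boxes meet $[0,n]^2$, so the attached restrictions can be made independent by a change on an event of probability at most $(n+1)^2\beta(l)$. After this change the summands are distributed as if each box used its own copy of the sequence. Hence they still have $L^{u'}$ norms at most $[f]_{u'}$, and each of them is centered with respect to every box containing exactly one entry of its tuple. By H\"older's inequality the change costs, in $L^u$, at most
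\[
2|D|\,[f]_{u'}\big((n+1)^2\beta(l)\big)^{1/u-1/u'}\le C[f]_{u'}\prod_i|J_i|^{1/2},
\]
provided $a$ is large.

Now assume independence. A tuple defines a partition of $\{1,\dots,j\}$, two indices being in one class when their sites are in one box. It suffices to consider tuples with a given partition. Let $\Xi$ be the set of its singletons. A class with two or more elements can be assigned a box in at most $\min|J_i|\le\prod|J_i|^{1/2}$ ways, where $i$ runs over the class. So there are at most $\prod_{i\notin\Xi}|J_i|^{1/2}$ choices of boxes for all such classes. Fix one choice and collect the corresponding restrictions into $Y_0$. Let $Z_\Lambda$ be the sum over those tuples whose remaining entries occupy the set of boxes $\Lambda$. Each $Z_\Lambda$ has at most $Cl^j$ terms, and at most $\prod_{i\in\Xi}|J_i|$ of these sums are nonempty. Lemma \ref{lem3.1} gives
\[
\Big\|\sum_\Lambda Z_\Lambda\Big\|_u\le Cl^j[f]_{u'}\prod_{i\in\Xi}|J_i|^{1/2},
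\]
and summation over the choices yields (\ref{3.2}).
\end{proof}

\subsection{The space $\cH$ and the contractions}\label{subsec3.2}

For an integer vector $\bfk$ write $|\bfk|=\max_i|k_i|$. Let $f,g$ be canonical $l$-local kernels of order $j\le m$, and set
\[
c_\bfk(f,g)=\int f\cdot g\circ(\theta^{k_1}\times\dots\times\theta^{k_j})\,dP^j,\qquad\bfk\in\bbZ^j.
\]
Always $|c_\bfk|\le\|f\|_q\|g\|_q$. If $|k_i|=|\bfk|>2l$, decouple the two intervals of coordinates of the $i$-th variable which occur in the integral. After that the integral vanishes, and so by H\"older's inequality $|c_\bfk|\le2\beta(|\bfk|-2l)^{1-2/q}\|f\|_q\|g\|_q$. Hence for large $a$,
\begin{equation}\label{3.4}
\sum_\bfk|c_\bfk|\le Cl^j\|f\|_q\|g\|_q,\qquad\sum_\bfk|\bfk||c_\bfk|\le Cl^{j+1}\|f\|_q\|g\|_q.
\end{equation}

Denote by $\cL_l^j$ the linear span of products $f_1\otimes\dots\otimes f_j$ of $l$-local functions from $\cL$. For $f\in\cL_l^j$ the squared norm in $\cH^{\otimes j}$ is $\sum_\bfk c_\bfk(f,f)$, whence
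\begin{equation}\label{3.5}
|f|\le Cl^{j/2}\|f\|_q.
\end{equation}
The space $\cL_l^j$ is $L^p(P^j)$-dense among $l$-local canonical kernels in $L^p$: approximate by step functions on rectangles and apply $\prod_i(1-P_i)$. By continuity each such kernel determines an element of $\cH^{\otimes j}$, which satisfies (\ref{3.5}) and does not change if $l$ is increased.

\begin{lemma}\label{lem3.3}
Let $f\in L^p(P^j)$, $j\le m$, be canonical. Suppose that $\|f-f_l\|_p\le Dl^{-b}$ for all $l\ge1$, where $b\ge m$ and the $f_l$ are canonical and $l$-local. Then $f_l$ converges in $\cH^{\otimes j}$ to a limit which does not depend on the choice of $f_l$. Denoting it again by $f$, we have for all $l$,
\begin{equation}\label{3.6}
|f-f_l|\le CDl^{j/2-b},\qquad|f|\le Cl^{j/2}(\|f\|_p+Dl^{-b}).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{3.5}), $|f_{l'}-f_l|\le CDl^{j/2-b}$ for $l\le l'\le2l$. Summing over dyadic scales we get the convergence and the first bound. The second bound follows from the first one and (\ref{3.5}). The independence of the choice follows from (\ref{3.5}) applied to the difference of two approximations.
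\end{proof}

\begin{lemma}\label{lem3.4}
For $r\ge1$ and $\bfk\in\bbN^r$ we have $[h^{[\bfk]}]_p\le C|\bfk|^{-a/2}$. Consequently, for large $a$ all $\Gamma^rh$, $0\le r\le m/2$, are symmetric canonical kernels satisfying the conditions of Lemma \ref{lem3.3} with $b=a/2-m$.
\end{lemma}
\begin{proof}
By Jensen's inequality $[f^{[\bfk]}]_p\le[f]_p$ for any kernel $f$ of order $m$. So we may assume that $|\bfk|=k_i\ge3$, and it suffices to estimate $h_l^{[\bfk]}$ for $l=[|\bfk|/3]$. Decouple the restrictions of $\om^i$ to $[-l,l]$ and $[k_i-l,k_i+l]$. This makes the expectation (\ref{2.5}) for $h_l$ vanish. The exceptional event has probability at most $\beta(l)$ and does not involve $x$. Applying H\"older's inequality for fixed $x$, we obtain
\[
[h_l^{[\bfk]}]_p\le2[h_l]_p\beta(l)^{1-1/p}\le C|\bfk|^{-a/2}.
\]
Finally, the $l$-local kernel $\sum_{|\bfk|\le l}h_l^{[\bfk]}$ approximates $\Gamma^rh$ with an error at most $Cl^{r-a}+Cl^{r-a/2}$.
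\end{proof}

\section{Partition into blocks}\label{sec4}

We use two scales, the blocks $B_b=[(b-1)^2,b^2)$, $b\ge1$, of lengths $L_b=2b-1$, and the much sparser times $n_K=K^d$, $K\ge1$. Since $d$ is even, $[0,n_K)$ is the union of the first $\sqrt{n_K}$ blocks. Set $l_K=l(n_K)$. Introduce the random linear functionals
\[
S_b(g)=\sum_{k\in B_b}g(\theta^k\om^b),\qquad\Delta_b(g)=W_{b^2}(g)-W_{(b-1)^2}(g),\qquad g\in\cL.
\]
Each of the sequences $S=(S_b)$ and $\Delta=(\Delta_b)$ has independent centered terms.

By Lemmas \ref{lem3.3} and \ref{lem3.4}, for large $a$ we can choose symmetric kernels $f_{K,r}\in\cL_{l_K}^{m-2r}$ such that
\begin{equation}\label{4.1}
\|\Gamma^rh-f_{K,r}\|_p+|\Gamma^rh-f_{K,r}|\le Cn_K^{-m}.
\end{equation}
When $m=2r$ we take the constant $f_{K,r}=\Gamma^rh$. The ranks of these kernels are finite, but we will need no bound on them. For a sequence $x=(x_b)$ of linear functionals put
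\begin{equation}\label{4.2}
Q_K(x)=\sum_{0\le r\le m/2}\frac{n_K^r}{r!}\sum_{b_1<\dots<b_{m-2r}\le\sqrt{n_K}}(x_{b_1}\otimes\dots\otimes x_{b_{m-2r}})(f_{K,r}).
\end{equation}

\begin{proposition}\label{prop4.1}
The sequence $\om$ and the mutually independent copies $\om^1,\om^2,\dots$ can be defined on one probability space so that
\begin{equation}\label{4.3}
U_{n_K}-Q_K(S)=O(n_K^{m/2-\ve})\quad\mbox{a.s.}
\end{equation}
Moreover,
\begin{equation}\label{4.4}
\bbW(n_K)-Q_K(\Delta)=O(n_K^{m/2-\ve})\quad\mbox{a.s.}
\end{equation}
\end{proposition}

The proof occupies the next three subsections, where we write $n=n_K$ and $l=l_K$. Call random variables $R_K$ {\em negligible} if $\|R_K\|_2\le Cn^{m/2-1/8+\ve}$. Then $P\{|R_K|>n^{m/2-\ve}\}\le CK^{-d(1/4-4\ve)}$, which is summable since $d\ge40$. By the Borel--Cantelli lemma negligible variables are $O(n^{m/2-\ve})$ a.s.

\subsection{Passing to independent blocks}\label{subsec4.1}

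Let $Y_b$ be the restriction of $\om$ to $B_b^\circ=[(b-1)^2,b^2-\sqrt b)$. Successive applications of Berbee's coupling lemma \cite{Ber} give, on an extended space, independent $Y_b^*$ distributed as $Y_b$ and such that $P\{Y_b\ne Y_b^*\}\le\beta([\sqrt{b-1}])$ for $b\ge2$. Using conditional distributions and independent randomizations, extend the $Y_b^*$ to independent sequences $\om^b$ with the distribution $P$. If $a>2$, then by the Borel--Cantelli lemma a.s. $\om$ and $\om^b$ coincide on $B_b^\circ$ for all large $b$.

Let $\tilde U_n$ be the sum (\ref{2.1}) with $\theta^k\om$ replaced by $\theta^k\om^b$ for $k\in B_b$. Call $k\in[0,n)$ good if $k\ge\sqrt n$ and $[k-l,k+l]\subset B_b^\circ$ for some $b$. There are at most $C\sqrt n(l+n^{1/4})\le Cn^{3/4}$ other indices. In each of $U_n$ and $\tilde U_n$ consider the tuples having an index which is not good, and split them according to the position of the first such index. By (\ref{3.3}) their contribution has $L^2$ norm at most $Cn^\ve n^{3/8}n^{(m-1)/2}$, so it is negligible. The replacement of $h$ by $h_l$ in the remaining terms is negligible as well, since $n^m[h-h_l]_p\le C$. After it the two sums coincide for all large $K$ a.s. Thus
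\begin{equation}\label{4.5}
U_n-\tilde U_n=O(n^{m/2-\ve})\quad\mbox{a.s.}
\end{equation}

\subsection{Chen's relation}\label{subsec4.2}

Consider the iterated sums of point masses over one block,
\[
\Sigma_b^{(i)}=\sum_{k_1<\dots<k_i,\ k_1,\dots,k_i\in B_b}\delta_{\theta^{k_1}\om^b}\otimes\dots\otimes\delta_{\theta^{k_i}\om^b}.
\]
Grouping the indices by blocks we obtain Chen's relation
\begin{equation}\label{4.6}
\tilde U_n=\sum_{\nu=1}^m\ \sum_{m_1+\dots+m_\nu=m}\ \sum_{b_1<\dots<b_\nu\le\sqrt n}
\big(\Sigma_{b_1}^{(m_1)}\otimes\dots\otimes\Sigma_{b_\nu}^{(m_\nu)}\big)(h),
\end{equation}
where all $m_i\ge1$. Fix $\nu,m_1,\dots,m_\nu$ and denote the summand by $T_\bfb$. Since $L_b\le2\sqrt n$, we have $\|T_\bfb\|_2\le Cn^{m/4+\ve}$ by (\ref{3.3}). Let $E_b$ be the integration in $\om^b$, and decompose
\[
T_\bfb=\sum_{\Lambda\subset\{1,\dots,\nu\}}T_{\bfb,\Lambda},\qquad
T_{\bfb,\Lambda}=\prod_{i\in\Lambda}(1-E_{b_i})\prod_{i\notin\Lambda}E_{b_i}\,T_\bfb.
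\]
As $h$ is canonical, $T_{\bfb,\Lambda}=0$ unless $m_i\ge2$ for all $i\notin\Lambda$. For fixed $\Lambda$ and fixed $b_i$, $i\notin\Lambda$, the variables $T_{\bfb,\Lambda}$ are orthogonal. Therefore
\[
\Big\|\sum_\bfb T_{\bfb,\Lambda}\Big\|_2\le Cn^{m/4+\ve}\,n^{(|\Lambda|+2(\nu-|\Lambda|))/4}.
\]
For nonzero terms $|\Lambda|+2(\nu-|\Lambda|)\le m$, and if this inequality is strict then the sum is negligible. Equality means that $m_i=1$ for $i\in\Lambda$ and $m_i=2$ for $i\notin\Lambda$.

It remains to collect the terms with $j$ single blocks and $r$ averaged double blocks, $j+2r=m$. A block $B_c$ contains $(L_c-k)_+$ pairs at distance $k$. By the symmetry of $h$ and stationarity these terms add up to
\begin{equation}\label{4.7}
\sum_{b_1<\dots<b_j\le\sqrt n}\ \sum_{\bfk\in\bbN^r}w_\bfk(\bfb)S_\bfb(h^{[\bfk]}),\qquad
w_\bfk(\bfb)=\sum_{c_1<\dots<c_r}\prod_{i=1}^r(L_{c_i}-k_i)_+.
\end{equation}
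Here $S_\bfb=\Sigma_{b_1}^{(1)}\otimes\dots\otimes\Sigma_{b_j}^{(1)}$, and the $c_i\le\sqrt n$ avoid $b_1,\dots,b_j$. For $r=0$ the weight is $1$. Let $r\ge1$. There are $\sqrt n$ blocks, of total length $n$ and of lengths at most $2\sqrt n$, and so
\[
|w_\bfk(\bfb)-n^r/r!|\le C|\bfk|n^{r-1/2}.
\]
Approximating $h^{[\bfk]}$ by $h_l^{[\bfk]}$ and using (\ref{3.2}) we get $\|S_\bfb(h^{[\bfk]})\|_2\le Cl^jn^{j/4}$. Lemma \ref{lem3.4} gives also $\|S_\bfb(h^{[\bfk]})\|_2\le Cn^{j/2}|\bfk|^{-a/2}$. Use the first bound for $|\bfk|\le l$ and the second one for $|\bfk|>l$. For large $a$ this yields
\[
\sum_\bfk|\bfk|\max_\bfb\|S_\bfb(h^{[\bfk]})\|_2\le Cl^{j+r+1}n^{j/4}\le Cn^{j/4+\ve}.
\]
For fixed $\bfk$ the variables $S_\bfb(h^{[\bfk]})$ are orthogonal, and there are at most $n^{j/2}$ of them. Hence the replacement of $w_\bfk(\bfb)$ by $n^r/r!$ in (\ref{4.7}) produces an error whose $L^2$ norm is at most $Cn^{r-1/2+j/2+\ve}$, which is negligible. After this replacement (\ref{4.7}) becomes $\frac{n^r}{r!}\sum_\bfb S_\bfb(\Gamma^rh)$. By (\ref{4.1}), substituting here $f_{K,r}$ for $\Gamma^rh$ costs at most $Cn^{r+j-m}\le C$ in $L^2$. Thus $\tilde U_n-Q_K(S)$ is negligible, which together with (\ref{4.5}) proves (\ref{4.3}).

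\subsection{The Gaussian side}\label{subsec4.3}

Let $f=f_{K,r}$ and $j=m-2r$. The sum $\sum_\bfb(\Delta_{b_1}\otimes\dots\otimes\Delta_{b_j})(f)$ is the part of the iterated integral $I_j(f;n)$ in which $t_1,\dots,t_j$ lie in different blocks. The rest of the simplex has volume at most $Cn^{j-1/2}$. By the It\^o isometry and (\ref{4.1}) we obtain $\|\bbW(n)-Q_K(\Delta)\|_2\le Cn^{m/2-1/4}$. This gives (\ref{4.4}) and completes the proof of Proposition \ref{prop4.1}. \qed

\subsection{Intermediate times}\label{subsec4.4}

\begin{lemma}\label{lem4.2}
With probability one,
\[
\sup_{n_K\le t\le n_{K+1}}\big(|U_{[t]}-U_{n_K}|+|\bbW(t)-\bbW(n_K)|\big)=O(n_K^{m/2-\ve}).
\]
\end{lemma}
\begin{proof}
Let $Z(t)$ be either $\bbW(t)$ or the linear interpolation of $U_n$. Then
\[
\|Z(t)-Z(s)\|_q\le Cn_K^{(m-1)/2+\ve}(t-s)^{1/2},\qquad n_K\le s<t\le n_{K+1}.
\]
For $U$ this follows from (\ref{3.3}), because for integer $s,t$ the largest index of a tuple in $U_t-U_s$ lies in $[s,t)$. For $\bbW$ it follows from the It\^o isometry and the hypercontractivity inequality
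\begin{equation}\label{4.8}
\|Y\|_u\le(u-1)^{j/2}\|Y\|_2,\qquad u\ge2,
\end{equation}
which holds for $Y$ in the $j$-th Wiener chaos (see \cite{Ja}, Ch. 5). Divide $[n_K,n_{K+1}]$ into $2^i$ equal parts, bound the largest increment by the $\ell^q$ sum of all increments, and add over $i\ge0$. Since $\sum_i2^{i/q-i/2}<\infty$ and $n_{K+1}-n_K\le Cn_K/K$, we obtain
\[
\Big\|\sup_{n_K\le t\le n_{K+1}}|Z(t)-Z(n_K)|\Big\|_q\le Cn_K^{m/2+\ve}K^{-1/2}.
\]
So this supremum exceeds $n_K^{m/2-\ve}$ with probability at most $CK^{q(2\ve d-1/2)}=CK^{-1-q\rho/2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Strong approximation}\label{sec5}

\begin{proposition}\label{prop5.1}
The real sequences $(Q_K(S))_{K\ge1}$ and $(Q_K(\Delta))_{K\ge1}$ admit a coupling such that
\[
E\sup_{K\ge1}n_K^{\ve-m/2}|Q_K(S)-Q_K(\Delta)|<\infty.
\]
\end{proposition}
\begin{proof}
Fix $J$ and set $Q(x)=(n_K^{\ve-m/2}Q_K(x))_{K\le J}\in\bbR^J$. This vector involves only finitely many $x_b$, restricted to a finite dimensional subspace of $\cL$. We claim that for any $\phi:\bbR^J\to\bbR$ which is $1$-Lipschitz for the maximum norm,
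\begin{equation}\label{5.1}
|E\phi(Q(S))-E\phi(Q(\Delta))|\le C,
\end{equation}
where $C$ depends neither on $J$ nor on $\phi$.

Let $F$ be the convolution of $\phi$ with the $J$-fold product of a fixed smooth probability density supported in $[-1,1]$. Then $|F-\phi|\le1$. Each partial derivative of $F$ of order one, two or three is bounded by an absolute constant, as is seen by putting one derivative on $\phi$ and the others on the densities. Writing $|y|_1=\sum_K|y_K|$ and recalling that $2<q<3$, we get
\begin{equation}\label{5.2}
\Big|F(y+y')-F(y)-\sum_K\partial_KF(y)y'_K-\frac12\sum_{K,K'}\partial_K\partial_{K'}F(y)y'_Ky'_{K'}\Big|\le C|y'|_1^q,
\end{equation}
since the left hand side is at most $C\min(|y'|_1^2,|y'|_1^3)$.

Take $S$ and $\Delta$ independent, and replace $S_b$ by $\Delta_b$ for one $b$ at a time. At the $b$-th step $x_c=\Delta_c$ for $c<b$ and $x_c=S_c$ for $c>b$. The $K$-th coordinate of $Q(x)$ is affine in $x_b$, so it equals $y_K+x_b(G_K)$. Here $G_K$ is a random $l_K$-local function from $\cL$, the family $(y_K,G_K)_{K\le J}$ is independent of $(S_b,\Delta_b)$, and $G_K=0$ if $n_K<b^2$. We first estimate
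\[
A_K=\big(E\|G_K\|_{q_1}^{q_1}\big)^{1/q_1}.
\]
If $c\le\sqrt{n_K}$ and $g\in\cL$ is $l_K$-local, then
\begin{equation}\label{5.3}
\|S_c(g)\|_{q_{i-1}}+\|\Delta_c(g)\|_{q_{i-1}}\le Cl_KL_c^{1/2}\|g\|_{q_i},\qquad1\le i\le m.
\end{equation}
For $S_c$ this is (\ref{3.2}) with $j=1$. For $\Delta_c$ it follows from (\ref{3.5}), since $\Delta_c(g)$ is Gaussian with the variance $L_c|g|^2$.

Let $j=m-2r\ge1$ and let $\Lambda$ be a set of $j-1$ numbers $c\le\sqrt{n_K}$ different from $b$. Apply the functionals $x_c$, $c\in\Lambda$, to $j-1$ variables of $f_{K,r}$ one after another. At each step use (\ref{5.3}) with all other variables and functionals frozen, and then Jensen's inequality in the frozen ones. Each step lowers the index of the exponent by one, starting from $q_m=p$. The result is a random function $Z_\Lambda$ on $\Om$ whose $L^{q_1}$ norm, jointly in the randomness and in the free variable, is at most $Cl_K^{j-1}\prod_{c\in\Lambda}L_c^{1/2}$. By the symmetry of $f_{K,r}$,
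\[
G_K=n_K^{\ve-m/2}\sum_{r<m/2}\frac{n_K^r}{r!}\sum_\Lambda Z_\Lambda\qquad\mbox{if}\ n_K\ge b^2.
\]
Lemma \ref{lem3.1}, with the free variable as $Y_0$, bounds the norm of $\sum_\Lambda Z_\Lambda$ by $Cl_K^{j-1}n_K^{(j-1)/2}$. Hence $A_K\le Cl_K^{m-1}n_K^{\ve-1/2}$, and by (\ref{3.1}),
\begin{equation}\label{5.4}
\sum_Kl_K^2A_K\le C\sum_{K:\,K^d\ge b^2}K^{d(2\ve-1/2)}\le Cb^{-1+4\ve+2/d}\le Cb^{-1+3\rho/4}.
\end{equation}

Now use (\ref{5.2}) with $y'_K=S_b(G_K)$ and with $y'_K=\Delta_b(G_K)$, and compare the expectations. The first order terms have zero mean. If $g$ is $l_K$-local and $g'$ is $l_{K'}$-local, then by (\ref{3.4}),
\[
|ES_b(g)S_b(g')-E\Delta_b(g)\Delta_b(g')|\le\sum_k|k||c_k(g,g')|\le Cl_K^2l_{K'}^2\|g\|_q\|g'\|_q.
\]
So the expectations of the second order terms differ by at most
\[
C\Big(\sum_Kl_K^2A_K\Big)^2\le Cb^{-2+3\rho/2}.
\]
By (\ref{5.3}) with $i=1$, in both cases the remainder has expectation at most
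\[
CE|y'|_1^q\le C\Big(L_b^{1/2}\sum_Kl_KA_K\Big)^q\le Cb^{-q(1/2-3\rho/4)}=Cb^{-1-q\rho/4}.
\]
Both bounds are summable in $b$ and do not depend on $J$, which proves (\ref{5.1}).

By the Kantorovich--Rubinstein theorem, (\ref{5.1}) provides a coupling of $Q(S)$ and $Q(\Delta)$ whose expected distance in the maximum norm is at most $C$. Extend it, using conditional distributions, to a coupling $\Pi_J$ of the two infinite sequences. The measures $\Pi_J$ on $\bbR^\bbN\times\bbR^\bbN$ have fixed marginals, so a subsequence converges weakly to a coupling $\Pi$. For each $J_0$ the function $\max_{K\le J_0}n_K^{\ve-m/2}|y_K-y'_K|$ is continuous and nonnegative, and its $\Pi_J$-integral is at most $C$ for $J\ge J_0$. Hence the same bound holds for $\Pi$, and it remains to let $J_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
We have three joint distributions on Polish spaces: that of $\om$ and $(Q_K(S))$ from Proposition \ref{prop4.1}, that of $(Q_K(S))$ and $(Q_K(\Delta))$ from Proposition \ref{prop5.1}, and that of $(Q_K(\Delta))$ and $W$. Consecutive ones share a marginal, so by the gluing lemma (Lemma A1 of \cite{BP}) all three can be realized on one probability space. There $U_{n_K}-\bbW(n_K)=O(n_K^{m/2-\ve})$ a.s., and Lemma \ref{lem4.2} gives (\ref{2.7}).
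\end{proof}

\section{Law of iterated logarithm}\label{sec6}

By (\ref{2.7}) it suffices to prove Theorem \ref{thm2.2} with $\bbW(nt)$ in place of $U_{[nt]}$. Laws of this kind for multiple Wiener integrals are known (see \cite{De2}), and we include the short argument in the form we need. Let $F\in\cH^{\otimes j}$ be symmetric. By Doob's inequality and (\ref{4.8}),
\[
\Big\|\sup_{t\le n}|I_j(F;t)|\Big\|_u\le2(un)^{j/2}|F|,\qquad u\ge2.
\]
For $n=2^i$ and $u=2\log i$, the supremum exceeds $e$ times this bound with probability at most $i^{-2}$. Hence
\begin{equation}\label{6.1}
\limsup_{n\to\infty}\,(n\log\log n)^{-j/2}\sup_{t\le n}|I_j(F;t)|\le C_j|F|\quad\mbox{a.s.}
\end{equation}
It follows that the terms with $r\ge1$ in (\ref{2.6}) are $O(n^{m/2}(\log\log n)^{m/2-1})$ on $[0,n]$, and they can be disregarded.

Let $h^{(N)}$ be the projection of $h$ onto the $m$-th tensor power of the span of $u_1,\dots,u_N$, and put $W^{(N)}(t)=\sum_{i\le N}W^i(t)u_i$. By the expression of multiple integrals through Hermite polynomials,
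\[
I_m(h^{(N)};t)=\frac1{m!}\big(h^{(N)},W^{(N)}(t)^{\otimes m}\big)+\sum_{1\le r\le m/2}t^rp_r(W^{(N)}(t)),
\]
where $p_r$ is a homogeneous polynomial of degree $m-2r$. Strassen's theorem \cite{St} says that a.s. the paths $(2n\log\log n)^{-1/2}W^{(N)}(n\,\cdot)$ are relatively compact and that their limit set is the projection of $\cK$. So the assertion of the theorem holds for $I_m(h^{(N)};\cdot)$, with the limit set $\cC(h^{(N)})$.

The maps $\varphi\mapsto(h^{(N)},\varphi(\cdot)^{\otimes m})/m!$ are continuous from the weakly compact set $\cK$ to $C[0,1]$. Since $|\varphi(t)|\le1$ and $|h-h^{(N)}|\to0$, they converge uniformly on $\cK$ to the corresponding map for $h$. Thus $\cC(h)$ is compact and $\cC(h^{(N)})\to\cC(h)$ in the Hausdorff distance. Applying (\ref{6.1}) to $h-h^{(N)}$ and letting $N\to\infty$, we complete the proof of Theorem \ref{thm2.2}. \qed

\section{Self-intersections of geodesics: proofs}\label{sec7}

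In this section $C,c,\ve$ are positive constants which depend on $M$ and may change from line to line.

\subsection{Suspension setup}\label{subsec7.1}

We rely on three known properties of the geodesic flow.

(a) By \cite{Bo1} and \cite{BR} there exist a topologically mixing subshift of finite type $(\Om,\theta)$, a Gibbs measure $P$, a H\"older function $\tau>0$ and a H\"older map $\iota:\Om\to SM$ with $\iota(\theta\om)=g_{\tau(\om)}\iota(\om)$, such that for all bounded measurable $f$,
\begin{equation}\label{7.1}
E\hat f=\bar\tau\int fd\mu,\quad\mbox{where}\quad\hat f(\om)=\int_0^{\tau(\om)}f(g_t\iota(\om))dt,\quad\bar\tau=E\tau.
\end{equation}
The coefficients $\beta(l)$ of $P$ decay exponentially (see \cite{Bo2}).

(b) If $f,f'\in C^1(SM)$ have zero mean, then $|\int f\circ g_t\cdot f'd\mu|\le Ce^{-c|t|}\|f\|_{C^1}\|f'\|_{C^1}$ (see \cite{Do} and \cite{Li}).

(c) There are at most $Ce^{CL}$ closed orbits of length at most $L$. If $\delta$ is small, $t$ is not less than the injectivity radius and ${\rm dist}(g_tv,v)\le\delta$, then the orbit segment from $v$ to $g_tv$ lies within $C\delta$ of a closed orbit of length at most $t+1$ (the closing lemma, see \cite{FH}).

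\subsection{The crossing kernel}\label{subsec7.2}

A {\em crossing} of $v,w\in SM$ is a pair $(s,t)$ such that $g_tw=R_\vt g_sv$ with $\sin\vt\ne0$, where $R_\vt$ is the rotation in the fibers of $SM$. Two distinct geodesics in the universal cover meet at most once. So the number of crossings in a square of a given size is bounded uniformly in $v$ and $w$.

We use a smoothed form of Lalley's intersection kernel (cf. \cite{La1}, \cite{La2}). Fix a smooth probability density $\chi$ supported in $[0,1]$ and a smooth nondecreasing function $\psi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\psi_\delta(\vt)=\psi(|\sin\vt|/\delta)$ for $0<\delta\le1$ and $\psi_0=1$, and define
\[
G_\delta(v,w)=\sum_{{\rm crossings}\ (s,t)}\chi(s)\chi(t)\psi_\delta(\vt).
\]
These kernels are symmetric and uniformly bounded. By the implicit function theorem, the times and the angle of a crossing in $[0,1]^2$ with $|\sin\vt|\ge\delta$ depend smoothly on $(v,w)$, with first derivatives $O(\delta^{-1})$. Hence for $\delta>0$ the kernel $G_\delta$ is $C^\infty$ and its Lipschitz constant is at most $C\delta^{-2}$.

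For fixed $v$, the map $(s,\vt,t)\mapsto g_{-t}R_\vt g_sv$ pulls $\mu$ back to $|\sin\vt|\,ds\,d\vt\,dt/2\pi A$ (Santal\'o's formula). Therefore
\begin{equation}\label{7.2}
\int G_\delta(v,w)f(w)d\mu(w)=\frac1A\iint\chi(s)\chi(t)\,\cS_\delta(f\circ g_{-t})(g_sv)\,ds\,dt,
\end{equation}
where
\[
\cS_\delta f(v)=\frac1{2\pi}\int_0^{2\pi}|\sin\vt|\,\psi_\delta(\vt)f(R_\vt v)d\vt.
\]
In particular, $\int G_\delta(v,w)d\mu(w)$ is a constant $\kappa_\delta$. Here $\kappa:=\kappa_0=2/\pi A$ and $|\kappa-\kappa_\delta|\le C\delta$. By (\ref{7.1}) the kernels
\[
h^\delta(\om,\om')=\int_0^{\tau(\om)}\!\!\int_0^{\tau(\om')}\big(G_\delta(g_s\iota(\om),g_t\iota(\om'))-\kappa_\delta\big)\,dt\,ds
\]
are symmetric and canonical. We set $h=h^0$.

\begin{lemma}\label{lem7.1}
The kernel $h$ and the function $h(\om,\om)-Eh(\om,\om)$ satisfy (\ref{2.3}) with $p=3$ and any $a$. Moreover, $h^\delta\to h$ in $\cH^{\otimes2}$ as $\delta\to0$.
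\end{lemma}
\begin{proof}
We first show that for all sites $z,z'$, equal or not,
\begin{equation}\label{7.3}
\|(h-h^\delta)(X_z,X_{z'})\|_3\le C\delta^c.
\end{equation}
Let $R=1+\max\tau$, and let $D_\delta$ be the set of pairs $(\om,\om')$ such that $\iota(\om)$ and $\iota(\om')$ have a crossing in $[0,R]^2$ with $|\sin\vt|\le2\delta$. The difference $h-h^\delta$ is bounded, and it is $O(\delta)$ outside of $D_\delta$. So we have to estimate the probability of $D_\delta$. Clearly $D_\delta\subset\cN(C\delta)$, where
\[
\cN(\delta)=\{(\om,\om'):\ {\rm dist}(g_s\iota(\om),\pm g_t\iota(\om'))\le\delta\ \mbox{for some}\ s,t\in[0,R]\ \mbox{and some sign}\}.
\]
If $(\om,\om')\in\cN(\delta)$, then all $g_t\iota(\om')$, $0\le t\le\tau(\om')$, lie in the $C\delta$-neighborhood of two orbit segments of bounded length determined by $\om$. By (\ref{7.1}), $(P\times P)(\cN(\delta))\le C\delta$. This gives (\ref{7.3}) for sites from different copies.

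It remains to bound $p_k=P\{(\om,\theta^k\om)\in D_\delta\}$ uniformly in $k\ge0$. The union of all products of cylinders over $[-k/3,k/3]$ which meet $D_\delta$ is contained in $\cN(C\delta+Ce^{-ck})$. Decoupling, we obtain
\begin{equation}\label{7.4}
p_k\le C(\delta+e^{-ck}).
\end{equation}
On the other hand, let $(\om,\theta^k\om)\in D_\delta$ and $v=\iota(\om)$. Then $\gamma_v(s)=\gamma_v(t)$ and ${\rm dist}(g_tv,\pm g_sv)\le C\delta$ for some $s\in[0,R]$ and $t\in[0,(k+1)R]$. The intersection is transversal, so $s\ne t$, and $|t-s|$ is not less than the injectivity radius.

If the sign is minus, apply $g_{(s-t)/2}$ to both vectors. We find that $g_{(s+t)/2}v$ is within $Ce^{Ck}\delta$ of its opposite, which is possible only if $e^{Ck}\delta\ge c$. If the sign is plus and $\delta$ is small, then by (c) all $g_uv$, $0\le u\le R$, lie within $C\delta$ of a closed orbit of length at most $C(k+1)$. The union of these neighborhoods has $\mu$-measure at most $Ce^{Ck}\delta$. By (\ref{7.1}) we conclude that
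\begin{equation}\label{7.5}
p_k\le Ce^{Ck}\delta.
\end{equation}
Use (\ref{7.5}) when $k$ is below a small multiple of $\log(1/\delta)$, and (\ref{7.4}) otherwise. This gives $\sup_kp_k\le C\delta^c$, and (\ref{7.3}) follows.

Since $\tau$ and $\iota$ are H\"older, $h^\delta$ is uniformly within $C\delta^{-2}e^{-c_0l}$ of an $l$-local kernel, for some $c_0>0$. Take $\delta=\delta_l:=e^{-c_0l/3}$. Together with (\ref{7.3}) this gives $l$-local approximations of $h$ and of $h(\om,\om)$ with errors $Ce^{-cl}$.

Finally, $h-h^\delta$ has $l$-local approximations in $L^3(P\times P)$ with errors $Ce^{-cl}$ uniformly in $\delta$. Indeed, for $\delta\ge\delta_l$ we approximate the two terms separately, and for $\delta<\delta_l$ we approximate by zero. As in Section \ref{sec3}, these approximations can be made canonical. By (\ref{3.6}) with $b=2$ we get $|h-h^\delta|\le Cl(\delta^c+l^{-2})$ for every $l$, which proves the last assertion.
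\end{proof}

\subsection{Boundary terms}\label{subsec7.3}

For a geodesic arc $\fa$ of length $|\fa|$, let $N_v(\fa,T)$ be the number of its crossings with $\gamma_v[0,T]$.

\begin{lemma}\label{lem7.2}
For $\mu$-almost all $v$, and for $v=\iota(\om)$ with $P$-almost all $\om$,
\[
\sup_{|\fa|\le1}\big|N_v(\fa,T)-\kappa|\fa|T\big|=O(T^{1-\ve}).
\]
\end{lemma}
\begin{proof}
The property in question is invariant under the flow, so by (\ref{7.1}) it suffices to treat $\mu$. Let $\Theta_T(f)=\int_0^Tf(g_tv)dt-T\int fd\mu$. Expand in eigenfunctions of a Laplacian on $SM$, whose eigenvalues and $C^1$ norms grow polynomially, and use (b). We obtain $E\|\Theta_T\|_{H^{-\nu}}^2\le CT$ for a large integer $\nu$, where $H^{-\nu}$ is the Sobolev space. The Borel--Cantelli lemma along $T=i^4$, with the trivial bound between these times, gives $\|\Theta_T\|_{H^{-\nu}}=O(T^{3/4})$ a.s.

Choose $r>0$ so that two geodesic arcs of lengths at most $r$ cross at most once. It suffices to consider $|\fa|\le r$. Let $O_\fa$ be the set of $w$ such that $\gamma_w[0,r]$ crosses $\fa$. Then $\mu(O_\fa)=\kappa|\fa|r$ by Santal\'o's formula, and
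\[
\int_0^T1_{O_\fa}(g_tv)dt=rN_v(\fa,T)+O(1).
\]
If $w$ is a boundary point of $O_\fa$, then an endpoint of one of the arcs $\fa$, $\gamma_w[0,r]$ lies on the other. Such $w$ are covered by four uniformly Lipschitz images of a square. So the $\delta$-neighborhood of the boundary has measure at most $C\delta$. Hence there are smooth functions $f^-\le1_{O_\fa}\le f^+$ with $\int(f^+-f^-)d\mu\le C\delta$ and $\|f^\pm\|_{H^\nu}\le C\delta^{-\nu}$. The supremum in the lemma is therefore $O(1+\delta T+\delta^{-\nu}T^{3/4})$, and we take $\delta=T^{-1/(4\nu+4)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.3}}\label{subsec7.4}

By Lemma \ref{lem7.1} and Theorem \ref{thm2.1} we can realize $\om$ and $W$ so that (\ref{2.7}) holds for the crossing kernel $h$. By ergodicity, the probabilities $P$ and $\tau P/\bar\tau$ agree on $\theta$-invariant sets. Thorisson's shift coupling theorem \cite{Th} then gives, on an extended space, a random integer $\ell$ such that $\theta^\ell\om$ has the distribution $\tau P/\bar\tau$. Moving $\iota(\theta^\ell\om)$ along the flow for a time uniformly distributed in $[0,\tau(\theta^\ell\om)]$, we obtain by (\ref{7.1}) a $\mu$-distributed vector $v=g_{s_0}\iota(\om)$, where $s_0$ is a.s. finite.

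For intervals $J,J'$, let $D(J,J')$ be the number of crossings of $\iota(\om)$ with itself in $J\times J'$, minus $\kappa|J||J'|$. This quantity is additive in each argument, and
\[
2N_v(T)-\kappa T^2=D([s_0,s_0+T],[s_0,s_0+T]).
\]
Put $\tau_n=\sum_{0\le k<n}\tau\circ\theta^k$ and $n=n(T)=\max\{k:\tau_k\le T\}$. By the definition of $h$,
\[
2U_n+\sum_{0\le k<n}h(\theta^k\om,\theta^k\om)=\iint\chi(s)\chi(t)D([s,s+\tau_n],[t,t+\tau_n])\,ds\,dt.
\]
All intervals in the last two formulas differ from $[0,T]$ by intervals whose lengths are bounded uniformly in $T$. By additivity and Lemma \ref{lem7.2}, both right hand sides equal $D([0,T],[0,T])+O(T^{1-\ve})$ a.s.

Theorem \ref{thm2.2} with $m=1$ shows that $n=T/\bar\tau+O(T^{3/4})$ and that the diagonal sum above is $nEh(\om,\om)+O(T^{3/4})$ a.s. For large $T$ the points $n$ and $T/\bar\tau$ lie in the same or in adjacent intervals $[n_K,n_{K+1}]$. So by (\ref{2.7}) and Lemma \ref{lem4.2},
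\begin{align}\label{7.6}
N_v(T)-\frac{T^2}{\pi A}&=U_n+\frac T{2\bar\tau}Eh(\om,\om)+O(T^{1-\ve})\\
&=I_2(h;T/\bar\tau)+c_MT+O(T^{1-\ve})\quad\mbox{a.s.},\nonumber
\end{align}
where $c_M=(\Gamma^1h+\frac12Eh(\om,\om))/\bar\tau$. Choose the basis $(u_i)$ of eigenvectors of the operator $h$, and denote its eigenvalues by $2\bar\tau\alpha_i$, adding zeros if there are only finitely many. With $B_i(T)=\bar\tau^{1/2}W^i(T/\bar\tau)$ we have
\[
I_2(h;T/\bar\tau)=\sum_i\alpha_i(B_i(T)^2-T),
\]
which proves (\ref{2.8}). Since $n(T)$ takes all large integer values, the assertion on limit points follows from the first line of (\ref{7.6}) and Theorem \ref{thm2.2}. \qed

\section{Constant curvature case}\label{sec8}

To prove Theorem \ref{thm2.4} we have to find the eigenvalues $2\bar\tau\alpha_i$ of $h$ on $\cH$. We complexify all spaces and write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$. For smooth $f,f'$ with zero mean set
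\[
\sigma(f,f')=\int_{-\infty}^\infty\langle f\circ g_t,f'\rangle dt.
\]
By (b), $\sigma(f,f)$ is the asymptotic variance of $f$ along the flow. It equals the asymptotic variance of $\hat f$ over the base divided by $\bar\tau$ (see \cite{MT1}, \cite{MT2}). By polarization,
\begin{equation}\label{8.1}
(\hat f,\hat f')=\bar\tau\sigma(f,f').
\end{equation}

\subsection{Irreducible components}\label{subsec8.1}

We use the following classical facts (see \cite{GGP} and \cite{Kn}). The functions with zero mean in $L^2(\mu)$ form an orthogonal sum of irreducible representations $V$ of $PSL_2(\bbR)$. Each $V$ is invariant under $g_t$ and $R_\vt$. It has an orthonormal basis of smooth functions $e_n$ such that $e_n\circ R_\vt=e^{in\vt}e_n$ and the generator $X$ of the flow acts by
\begin{equation}\label{8.2}
Xe_n=r_ne_{n+1}-r_{n-1}e_{n-1},\qquad4r_n^2=\lambda+n(n+1),
\end{equation}
where $\lambda=s(1-s)$ depends on $V$. There are two types of components.

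(i) There is one component for each positive eigenvalue $\lambda$ of the Laplacian of $M$, counted with multiplicity. Here $n$ runs over $\bbZ$, $0<{\rm Re}\,s<1$, and
\[
\langle e_0\circ g_t,e_0\rangle=\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos\vt)^{-s}d\vt.
\]

(ii) For each integer $s=k\ge1$ there are components in which $n$ runs over $n\ge k$ and $\langle e_k\circ g_t,e_k\rangle=(\cosh(t/2))^{-2k}$, together with their complex conjugates. The number of the former is the dimension of the space of holomorphic $k$-differentials. For $k\ge2$ this dimension is $(2k-1)A/4\pi$ by the Riemann--Roch and Gauss--Bonnet theorems.

All the $e_n$ together are the nonconstant eigenfunctions of an elliptic operator on $SM$, with the eigenvalues $\lambda+2n^2$. So their span is $C^1$-dense among smooth functions with zero mean, and in each $V$ the norms $\|e_n\|_{C^1}$ grow at most polynomially. Put $\sigma_n^2=\sigma(e_n,e_n)$.

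\begin{lemma}\label{lem8.1}
In each $V$ the vectors $\hat e_n\in\cH$ with even $n$ are proportional to each other. They vanish if $V$ is of type (ii) with odd $k$. In all other cases $\sigma_n^2=O(1/|n|)$ for even $n\ne0$, and
\begin{equation}\label{8.3}
\sum_{n\ {\rm even}}\frac{\sigma_n^2}{1-n^2}=\frac2\lambda.
\end{equation}
\end{lemma}
\begin{proof}
By complex conjugation it suffices to consider, in type (ii), the components with $n\ge k$. We have $\sigma(Xf,Xf)=0$ for smooth $f$. So (\ref{8.1}) and (\ref{8.2}) give $r_{n+1}\hat e_{n+2}=r_n\hat e_n$ in $\cH$, and in type (ii) also $\hat e_{k+1}=0$. This proves the first two assertions and shows that
\begin{equation}\label{8.4}
\big(\lambda+(n+1)(n+2)\big)\sigma_{n+2}^2=\big(\lambda+n(n+1)\big)\sigma_n^2.
\end{equation}
Since $\lambda+n(n+1)=(n+s)(n+1-s)$, the same recursion is satisfied by
\[
\Phi_n(s)=\frac{\Gamma(\frac{n+s}2)\Gamma(\frac{n+1-s}2)}{\Gamma(\frac{n+1+s}2)\Gamma(\frac{n+2-s}2)},
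\]
where $\Gamma$ now denotes Euler's function. By Stirling's formula $n\Phi_n(s)\to2$ as $n\to\infty$.

In type (i) write $\cosh t+\sinh t\cos\vt=\sin\vt\,\cosh(t+\log\cot(\vt/2))$. Then
\[
\sigma_0^2=\frac1\pi\int_0^\pi(\sin\vt)^{-s}d\vt\int_{-\infty}^\infty(\cosh t)^{-s}dt=\Phi_0(s),
\]
a formula known from the study of the X-ray transform (cf. \cite{GM}). By (\ref{8.4}), $\sigma_n^2=\Phi_{|n|}(s)\sim2/|n|$ for even $n$. In type (ii) with even $k$,
\[
\sigma_k^2=\int_{-\infty}^\infty(\cosh(t/2))^{-2k}dt=\frac{2\sqrt\pi\,\Gamma(k)}{\Gamma(k+\frac12)}=2\Phi_k(k),
\]
and so $\sigma_n^2=2\Phi_n(k)\sim4/n$ for even $n$.

For even $n$ put
\[
w_n=\frac{\lambda+n(n-1)}{2\lambda(n-1)}\,\sigma_n^2.
\]
By (\ref{8.4}), $w_{n+2}=\frac{\lambda+n(n+1)}{2\lambda(n+1)}\sigma_n^2$. Hence $w_{n+2}-w_n=\sigma_n^2/(1-n^2)$, and the sum in (\ref{8.3}) telescopes. In type (i) we have $w_n\to\pm1/\lambda$ as $n\to\pm\infty$. In type (ii) we have $w_k=0$, because $\lambda=-k(k-1)$, and $w_n\to2/\lambda$. In both cases we obtain (\ref{8.3}).
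\end{proof}

\subsection{Proof of Theorem \ref{thm2.4}}\label{subsec8.2}

Let $\cH_V$ be the closed span of the vectors $\hat e_n$ coming from $V$. By (\ref{8.1}) and the invariance of the components, these spaces are mutually orthogonal. By (b), their closed sum $\cH_0$ contains $\hat f$ for every smooth $f$ with zero mean.

Let $\delta>0$. The kernel $G_\delta-\kappa_\delta$ is smooth and has zero mean in each variable. Its expansion in eigenfunctions of a Laplacian on $SM$ is therefore a series of products of smooth functions with zero mean, and the products of their $C^1$ norms are summable. By (\ref{3.6}) the corresponding series for $h^\delta$ converges to it in $\cH^{\otimes2}$. Hence $h^\delta\in\cH_0^{\otimes2}$, and by Lemma \ref{lem7.1} also $h\in\cH_0^{\otimes2}$. Moreover, by (\ref{8.1}), for smooth $f,f'$ with zero mean,
\[
(h^\delta\hat f,\hat f')=\bar\tau^2\iint\langle G_\delta(f\circ g_t),f'\circ g_u\rangle\,dt\,du,
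\]
where $h^\delta$ and $G_\delta$ are viewed as operators on $\cH$ and on $L^2(\mu)$, respectively.

We have $\cS_\delta e_n=\varkappa_\delta(n)e_n$, where $\varkappa_\delta(n)$ are the Fourier coefficients of the function $|\sin\vt|\psi_\delta(\vt)$. They vanish for odd $n$, and for fixed $\delta>0$ they decay faster than any power. Let $f\in V$. Insert (\ref{7.2}) and expand in the basis of $V$. By (b) we may integrate term by term, and since $\int\chi=1$ this gives
\begin{equation}\label{8.5}
(h^\delta\hat f,\hat f')=\frac{\bar\tau^2}A\sum_{n\ {\rm even}}\varkappa_\delta(n)\sigma(f,e_n)\sigma(e_n,f')
=\frac1A\sum_{n\ {\rm even}}\varkappa_\delta(n)(\hat f,\hat e_n)(\hat e_n,\hat f').
\end{equation}
The functions $|\sin\vt|\psi_\delta(\vt)$ have uniformly bounded variation, so $|\varkappa_\delta(n)|\le C/(1+|n|)$. For even $n$,
\[
\varkappa_\delta(n)\to\varkappa_0(n)=\frac2{\pi(1-n^2)}\quad\mbox{as}\ \delta\to0,
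\]
while $|\hat e_n|^2=\bar\tau\sigma_n^2=O(1/(1+|n|))$ by Lemma \ref{lem8.1}. By dominated convergence and Lemma \ref{lem7.1}, the identity (\ref{8.5}) holds also for $\delta=0$.

Thus $h$ vanishes on the orthogonal complement of $\cH_0$ and preserves each $\cH_V$. By Lemma \ref{lem8.1} it vanishes on $\cH_V$ when $V$ is of type (ii) with odd $k$. On every other $\cH_V$ it has rank one, with the eigenvalue
\[
\frac{\bar\tau}A\sum_{n\ {\rm even}}\frac{2\sigma_n^2}{\pi(1-n^2)}=\frac{4\bar\tau}{\pi A\lambda}.
\]
Dividing by $2\bar\tau$ and counting the components, we obtain the list in Theorem \ref{thm2.4}. Its largest term is $2/(\pi A\lambda_1)$. Its smallest term, which corresponds to $k=2$, is $-1/\pi A$. Now (\ref{1.3}) follows from Theorem \ref{thm2.3}. \qed

\end{document}
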